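\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{slashed}
\newcommand{\kp}{{\bf k}}
\newcommand{\lp}{{\bf l}}
\newcommand{\Dp}{{\bf \Delta}}

\begin{document}
\title{Weak Decays of the $\Lambda_b$ Baryon with Exact Light-Front Nonvalence Contributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Lambda_b\to\Lambda_c(p)$ form factors at timelike momentum transfer in the
light-front quark--diquark model, where the nonvalence vertex has so far been replaced by an
adjustable constant. We prove that, with the usual Gaussian wave functions, no value of this
constant gives a covariant amplitude, and that no polynomially bounded vertex does so either.
We then determine the nonvalence term exactly for wave functions that are Laplace transforms in
the virtuality of the active quark. It contains no new parameter and restores covariance in every
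frame. For wave functions Gaussian in the transverse momentum, all six form factors are
combinations of three one-dimensional integrals over the entire physical region, and they satisfy
Luke's theorem. With our inputs, the nonvalence term is small for $\Lambda_b\to\Lambda_c$.
For $\Lambda_b\to p$, it supplies $25\%$ of the vector amplitude at zero recoil, and it dominates
at $q^2=0$ in one of the two collinear frames. We obtain the model values
$R^{\ell\tau}(\Lambda_c)=0.32$ and $R^{\ell\tau}(p)=0.65$, and a forward-backward asymmetry of
$+0.16$ for $\Lambda_b\to p\,\tau\bar\nu_\tau$, opposite in sign to the constant-vertex result.
\end{abstract}
\maketitle

\section{Introduction}

The semileptonic decays of the $\Lambda_b$ baryon measure $|V_{ub}/V_{cb}|$ and test lepton flavor
universality independently of $B$ mesons. Each transition depends on six form factors. Two of them,
$f_3$ and $g_3$, matter only in the $\tau$ modes, and so enter the ratios $R^{\ell\tau}$ of tauonic
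to light-lepton branching fractions.

The branching fractions of $\Lambda_b\to\Lambda_c\ell\bar\nu_\ell$, $\Lambda_c\tau\bar\nu_\tau$ and
$p\mu\bar\nu_\mu$ have been measured~\cite{PDG}. The latest lattice QCD (LQCD) calculation gives
$R^{\ell\tau}(\Lambda_c)=0.3131\pm0.0085$~\cite{Meinel}. A heavy quark effective theory (HQET) fit
to the LHCb spectrum and earlier lattice results gives $0.324\pm0.004$~\cite{BLRS}. The light-front
quark model (LFQM) complements these methods by relating the form factors to bound-state wave
functions.

A direct LFQM calculation at $q^2>0$ requires $q^+\neq0$. The valence overlap is then frame
dependent~\cite{CCH} and has to be completed by a nonvalence diagram. Ji and Choi~\cite{JC} expressed
this diagram through the Bethe--Salpeter (B-S) kernel and approximated the resulting vertex by a
constant. This treatment was carried over to baryons in Refs.~\cite{LG}. Lih, Li and Geng~\cite{LLG}
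used it to calculate all six $\Lambda_b\to\Lambda_c(p)$ form factors, with the constant set to
$4$ $(1)$, and found nonvalence effects of at most about $1\%$ in the rates.

Exact results exist in neighboring settings. For mesons, the nonvalence diagram is known for
multipole vertices~\cite{BCJ}, the timelike region can be reached by dispersion
relations~\cite{Melikhov}, and the zero modes at $q^+=0$ have recently been reexamined~\cite{Choi}.
The work closest to ours concerns generalized parton distributions, which have equal hadron masses
and spacelike momentum transfer. There, Hwang and M\"uller~\cite{HM,Mueller} used Laplace
representations of the wave functions to extend the valence overlap to the nonvalence region (see
also Ref.~\cite{CMMR}). We take this idea from them. Heavy-hadron wave functions that depend only on
the spectator energy appear in Ref.~\cite{CCHZ}, and covariant loops with exponential vertices are
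used in Ref.~\cite{CCQM}.

In this work, we first prove that the constant-vertex treatment with Gaussian wave functions cannot
be covariant, whatever the masses, the shape parameters and the constant. We then replace it by an
exact nonvalence term for spin-$1/2$ baryons of unequal masses at timelike $q^2$, which gives the six
form factors in closed form. To our knowledge, the impossibility result and these formulas are new.
The gain is exactness within the LFQM. Our numerical values remain model estimates and do not improve
on the precision of Refs.~\cite{Meinel,BLRS}.

Section II contains the derivations. Section III gives the form factors, branching fractions and
forward-backward asymmetries, and Sec.~IV is the conclusion.

\section{Framework for the transition form factors of $B_i\to B_f$}

Let $B_i$ and $B_f$ have momenta $P=Mv$ and $P'=M'v'$, and put $q=P-P'$, $w=v\cdot v'$ and $r=M'/M$.
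The vector form factors are defined by
\begin{align}
\langle B_f|V^\mu|B_i\rangle
&=\bar u'\Big[f_1\gamma^\mu+\frac{f_2}{M}i\sigma^{\mu\nu}q_\nu+\frac{f_3}{M}q^\mu\Big]u
=\bar u'\big[F_1\gamma^\mu+F_2v^\mu+F_3v'^\mu\big]u\,.
\end{align}
The axial form factors $g_j$ and $G_j$ are defined in the same way with $u\to\gamma_5u$.
The Gordon identities give
\begin{align}
f_{2,3}&=\tfrac12(F_2\pm F_3/r)\,, & f_1&=F_1+(1+r)f_2\,,\nonumber\\
g_{2,3}&=\tfrac12(G_2\pm G_3/r)\,, & g_1&=G_1-(1-r)g_2\,.
\label{basis}
\end{align}

We use $p^2=p^+p^--p_\perp^2$ and frames with $P_\perp=0$, $P'^+=\alpha P^+$ and
$P'_\perp=\alpha\Dp$, where $0<\alpha\le1$. Then
\begin{equation}
q^2=(1-\alpha)\big(M^2-M'^2/\alpha\big)-\alpha\Dp^2 .
\label{q2}
\end{equation}
At fixed $q^2$ the frames are thus labeled by $\alpha$. The two collinear frames, $\Dp=0$, have
$\alpha_\pm=r(w\pm\sqrt{w^2-1})$. For equal light-front (LF) helicities,
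$\bar u'\gamma^+u=2\sqrt{P^+P'^+}$ and $\bar u'u=\sqrt{P^+P'^+}\,(M/P^++M'/P'^+)$. Hence
\begin{equation}
H\equiv\frac{\langle B_f\uparrow|V^+|B_i\uparrow\rangle}{2\sqrt{P^+P'^+}}
=f_1+\frac{1-\alpha}{2\alpha}\big[(r+\alpha)f_3+(r-\alpha)f_2\big].
\label{H}
\end{equation}
(The $f_2$ term is missing from the corresponding relation in Ref.~\cite{LLG}.) Covariance therefore
requires $\alpha H$ to be a polynomial in $\alpha$ of degree at most two at fixed $q^2$.

Each baryon consists of an active quark, of mass $m_1$ or $m_1'$, and a scalar diquark of mass $m$
and momentum $p$. All masses are positive. We write $p_1=P-p$ and $p_1'=P'-p$, and
\begin{equation}
x=\frac{p^+}{P^+}\,,\quad \kp=p_\perp\,,\quad x'=\frac{x}{\alpha}\,,\quad \kp'=\kp-x\Dp\,,\quad
M_0^2=\frac{m_1^2+\kp^2}{1-x}+\frac{m^2+\kp^2}{x}\,.
\end{equation}
Primed quantities always refer to $B_f$. The valence region is $x<\alpha$, and the nonvalence region
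is $\alpha<x<1$.

Both of our results rest on one change of variables. For $\tau,\tau'>0$, define
\begin{equation}
T=\tau+\tau',\quad a=\frac{\tau}{T}\,,\quad a'=\frac{\tau'}{T}\,,\quad K=aP+a'P',\quad
y=\frac{p^+}{K^+}\,,\quad \lp=p_\perp-yK_\perp\,.
\end{equation}
Then $K^2=aM^2+a'M'^2-aa'q^2$, $dx\,d^2\kp/x=dy\,d^2\lp/y$, and
\begin{equation}
x=y(a+a'\alpha)\,,\qquad \kp=\lp+ya'\alpha\Dp\,,\qquad \kp'=\lp-ya\Dp\,.
\label{map}
\end{equation}
For $p^2=m^2$ we have $2K\cdot p=yK^2+(m^2+\lp^2)/y$, so that
\begin{equation}
e^{\tau p_1^2+\tau'p_1'^2}=E(y)\,e^{-T\lp^2/y},\qquad
E(y)=e^{T(aM^2+a'M'^2+m^2-yK^2-m^2/y)}.
\label{key}
\end{equation}
At fixed $q^2$, $y$ and $\lp$, this expression does not depend on $\alpha$.

\medskip
\noindent{\it Failure of the constant vertex.}
The usual Gaussian wave function, $\phi\propto\sqrt{dk_z/dx}\,e^{-\vec k^2/2\beta^2}$, can be
written with $\tau=1/(8\beta^2)$ as
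\begin{equation}
\phi=\frac{h(M_0^2)\,e^{-\tau M_0^2}}{\sqrt{x(1-x)}}\,,\qquad
h(s)\propto s^{1/4}\Big[1-\frac{(m_1^2-m^2)^2}{s^2}\Big]^{1/2}e^{-\tau(m_1^2-m^2)^2/s}.
\label{gauss}
\end{equation}
With $A=m_1+(1-x)M_0$ and the flavor-spin factor $N_{fs}$, the valence amplitude is
\begin{equation}
H_{\rm val}=\frac{N_{fs}\,\alpha^{\nu}}{16\pi^3}\int_0^\alpha\! dx\!\int\! d^2\kp\;\phi\,\phi'\,{\cal R}\,,
\qquad {\cal R}=\frac{AA'+\kp\cdot\kp'}{\sqrt{(A^2+\kp^2)(A'^2+\kp'^2)}}\,.
\label{Hval}
\end{equation}
The normalization in Eq.~(\ref{H}) gives $\nu=-1/2$, while Ref.~\cite{LLG} has $\nu=0$. We allow any
real $\nu$. The nonvalence amplitude of Refs.~\cite{JC,LG,LLG} has the form
\begin{equation}
H_{\rm NV}=\int_\alpha^1\! dx\!\int\! d^2\kp\;\phi(x,\kp)\,\Gamma_g\,I^+\,G_{\rm NV}\,,\qquad
\Gamma_g\propto\frac{1-\alpha}{q^2-M_{\rm pair}^2}\,.
\label{HNV}
\end{equation}
Here $M_{\rm pair}\ge m_1+m_1'$ is the invariant mass of the quark--antiquark pair at the current,
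$I^+$ collects the algebraic spin and normalization factors, and $G_{\rm NV}$ is the B-S kernel folded
with $\phi'$. We prove two statements, valid for all masses and all $\beta,\beta'>0$.

\begin{itemize}
\item[(i)] {\it For every $q^2<0$ outside a discrete set, there is no function
$H_{\rm NV}=o\big((1-\alpha)^5\big)$, $\alpha\to1$, for which $H_{\rm val}+H_{\rm NV}$ has the form
(\ref{H}). This excludes Eq.~(\ref{HNV}) for every vertex that satisfies
$|G_{\rm NV}|\le C(1+\kp^2)^N(1-x)^{-N}$ near $\alpha=1$, for some $C$ and $N$.}
\item[(ii)] {\it For constant $G_{\rm NV}$, Eq.~(\ref{H}) fails on every open set of allowed
$(\alpha,q^2)$ with $q^2<(m_1+m_1')^2$, including those in the decay region.}
\end{itemize}

To prove (i), put $q^2=-Q^2$ and
\begin{equation}
D_j(Q)=\partial_\alpha^j(\alpha H_{\rm val})\big|_{\alpha=1}\qquad\text{at fixed }Q .
\end{equation}
The wave functions and all their derivatives vanish faster than any power at the end points and at
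large transverse momentum, so we may differentiate under the integral. If
$H_{\rm NV}=o((1-\alpha)^5)$ and $\alpha H$ is quadratic, Taylor's theorem gives
\begin{equation}
D_3(Q)=D_4(Q)=D_5(Q)=0\,.
\label{cond}
\end{equation}

Each $D_j$ is real analytic for $Q>0$. Indeed, a small complex change of $Q$ shifts $\kp'$ by a
uniformly small amount, and so changes $M_0'^2$ by a uniformly small relative amount. The exponential
decay persists. The branch points of $h'$ and the zeros of
$A'^2+\kp'^2=(1-x')[(M_0'+m_1')^2-m^2]$ are avoided, because $M_0'\ge m_1'+m$ for real momenta.
It therefore suffices to show that one of $D_3,D_4,D_5$ is nonzero at large $Q$.

For an on-shell diquark, $m_1^2-p_1^2=(1-x)(M_0^2-M^2)$. Thus
\begin{equation}
M_0^2=M^2+m_1^2-p_1^2+U\,,\qquad U=m^2+\frac{\kp^2+xm_1^2}{1-x}-xM^2 .
\end{equation}
With Eq.~(\ref{key}) and $t=y\sqrt{K^2}$, Eq.~(\ref{Hval}) becomes
\begin{align}
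H_{\rm val}&={\rm const}\times\alpha^{\nu+1/2}\int\frac{dt\,d^2\lp}{t}\,
\exp\Big[-T\sqrt{K^2}\Big(t+\frac{m^2+\lp^2}{t}\Big)\Big]\,B\,,\label{lap}\\
B&=\frac{h(M_0^2)\,h'(M_0'^2)\,{\cal R}\,e^{-\tau U-\tau'U'}}{\sqrt{(1-x)(1-x')}}\,,\nonumber
\end{align}
with $B=0$ outside the valence region. Under the integral, only $B$ depends on $\alpha$.
We apply Laplace's method as $\sqrt{K^2}\simeq\sqrt{aa'}\,Q\to\infty$, using three facts.

First, $t+(m^2+\lp^2)/t$ has a unique minimum, at $(t,\lp)=(m,0)$, and diverges as $t\to0$,
$t\to\infty$ or $|\lp|\to\infty$.

Second, $e^{-\tau U-\tau'U'}$ absorbs all inverse powers of $1-x$ and $1-x'$. Hence
$|\partial_\alpha^jB|$ is bounded, for $j\le5$, by a fixed power of $Q+t+1/t+|\lp|$. The region
outside any neighborhood of the minimum is therefore exponentially suppressed in $Q$.

Third, near the minimum, Eqs.~(\ref{q2}) and (\ref{map}) show that $Qx$, $Qx'$, $\kp$, $\kp'$,
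$M_0^2/Q$ and $M_0'^2/Q$ are smooth functions of $(1/Q,t,\lp,\alpha)$ up to $1/Q=0$, the last two
being positive. So $Q^{-1/2}B$ converges uniformly there, together with its $\alpha$ derivatives.
Since ${\cal R}\to1$, its limit is proportional to
\begin{equation}
\Big[\frac{\alpha\,(m^2+\kp^2)(m^2+\kp'^2)}{t^2(a+a'\alpha)^2}\Big]^{1/4}e^{-\tau\kp^2-\tau'\kp'^2},
\qquad\text{with}\quad y|\Dp|=\frac{t}{\sqrt{aa'\alpha}}\,.
\end{equation}

At the minimum, $\kp^2=m^2\alpha a'/a$ and $\kp'^2=m^2a/(a'\alpha)$, and the square bracket is
independent of $\alpha$. We conclude that
\begin{equation}
\lim_{Q\to\infty}\frac{D_j(Q)}{D_0(Q)}=\frac{L^{(j)}(1)}{L(1)}\,,\qquad
L(\alpha)=\alpha^{\nu+3/2}\,e^{-m^2(\tau'\alpha+\tau/\alpha)} .
\end{equation}
The function $L$ is annihilated by
\begin{equation}
{\cal D}=\alpha^2\partial_\alpha+m^2\tau'\alpha^2-(\nu+\tfrac32)\alpha-m^2\tau\,.
\end{equation}
Suppose that $L^{(3)}(1)=L^{(4)}(1)=L^{(5)}(1)=0$. Then $L=\Pi+O((\alpha-1)^6)$ for a nonzero
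polynomial $\Pi$ of degree at most two, and so ${\cal D}\Pi=O((\alpha-1)^5)$. But $m^2\tau'\neq0$
makes ${\cal D}\Pi$ a nonzero polynomial of degree $\deg\Pi+2\le4$, which cannot have a zero of order
five. Hence Eq.~(\ref{cond}) can hold only at isolated values of $Q$.

In the nonvalence region $1-x<1-\alpha$, and $\phi$ contains the factor
$e^{-\tau(m_1^2+\kp^2)/(1-x)}$. For a polynomially bounded $G_{\rm NV}$, Eq.~(\ref{HNV}) therefore
vanishes faster than any power of $1-\alpha$. This completes the proof of (i).

To prove (ii), consider the connected domain
\begin{equation}
0<\alpha<1\,,\qquad q^2<\min\big\{(m_1+m_1')^2,\ (1-\alpha)(M^2-M'^2/\alpha)\big\}.
\end{equation}
Integrate over $(x',\kp')$ in Eq.~(\ref{Hval}) and over $\big((1-x)/(1-\alpha),\kp\big)$ in
Eq.~(\ref{HNV}), so that the integration regions are fixed. Small complex changes of $(\alpha,q^2)$
then change $M_0^2$ and $M_{\rm pair}^2$ by uniformly small relative amounts, and
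$q^2-M_{\rm pair}^2$ stays away from zero. As before, both integrals are real analytic. If
$\partial_\alpha^3(\alpha H)$ vanished on an open subset, it would vanish on the whole domain,
in contradiction with (i). This proves (ii).

A calculation that determines two form factors from the two frames $\alpha_\pm$ cannot detect this
failure, since two equations for two unknowns can always be solved. Statement (i) also does not
conflict with the general continuation of Ref.~\cite{Mueller}, which is not required to have the
form (\ref{HNV}).

\medskip
\noindent{\it The exact nonvalence term.}
The obstruction above comes from $U$, the part of $M_0^2$ that is not a function of $p_1^2$.
We therefore take the baryon vertex, including the quark propagator, to be
\begin{equation}
(S-\slashed p)\,u(P)\,\Phi(p_1^2)\,,\qquad \Phi(p_1^2)=\int_0^\infty d\rho(\tau)\,e^{\tau p_1^2},
\label{vertex}
\end{equation}
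where $\rho$ is a real measure and $S$ is a constant. For $S=M+m_1$ the spin factor is
$(\slashed p_1+m_1)u$. The helicity components of the LF wave function are proportional to
$(S-xM)\Phi$ and $(k^1\pm ik^2)\Phi$. This is the Melosh structure of Eq.~(\ref{Hval}) with $M$ in
place of $M_0$. By uniqueness of the Laplace transform, the valence wave function determines $\rho$.

The full matrix element of a current $\bar q\,\Gamma b$ is the covariant triangle
\begin{equation}
{\cal M}_\Gamma=N_{fs}\int\frac{d^4p}{i(2\pi)^4}\,
\frac{\Phi'(p_1'^2)\,\Phi(p_1^2)\,N_\Gamma(p)}{m^2-p^2}\,,\qquad
N_\Gamma(p)=\bar u'(S'-\slashed p)\Gamma(S-\slashed p)u\,.
\label{tri}
\end{equation}
As usual, the loop is evaluated at Euclidean momenta and continued in the external invariants.
We assume $\int|d\rho||d\rho'|\,(T^{-1}+T^{-2})\int_0^1E\,dy<\infty$, which justifies the
interchanges of integrals below. For finite sums of exponentials this holds at every $q^2$.

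Our second result is the following. {\it For $\Gamma=\gamma^+$ and $\gamma^+\gamma_5$, in every frame,}
\begin{equation}
{\cal M}_\Gamma=\frac{N_{fs}}{16\pi^3}\int d^2\kp\,\bigg[\int_0^\alpha\frac{dx}{x}\,\Phi\,\Phi'N_\Gamma(p)
+\int_\alpha^1\frac{dx}{x}\,W\,N_\Gamma(p)\bigg]_{p^2=m^2},
\label{split}
\end{equation}
{\it where}
\begin{equation}
W=\int d\rho(\tau)\,d\rho'(\tau')\;\theta\big(\tau(1-x)-\tau'(x-\alpha)\big)\,
e^{\tau p_1^2+\tau'p_1'^2}.
\label{W}
\end{equation}
The first term of Eq.~(\ref{split}) is the valence overlap. The second is the exact nonvalence term.
It involves only the two valence wave functions, and the B-S kernel is not needed.

We prove this by evaluating both sides. In Eq.~(\ref{tri}), write
$1/(m^2-p^2)=\int_0^\infty d\sigma\,e^{\sigma(p^2-m^2)}$ and set $y=T/(T+\sigma)$. Completing the
square turns the exponentials into $E(y)\,e^{(T/y)(p-yK)^2}$. The Gaussian integral equals
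$y^2/(16\pi^2T^2)$, its second moment is $-g^{\mu\nu}y/(2T)$, and $|d\sigma|=T\,dy/y^2$. Using
$\gamma^\nu\gamma^\mu\gamma_\nu=-2\gamma^\mu$, we find
\begin{equation}
{\cal M}_\Gamma=N_{fs}\int\frac{d\rho\,d\rho'}{16\pi^2T}\int_0^1dy\,E(y)
\Big[N_\Gamma(yK)\pm\frac yT\,\bar u'\Gamma u\Big],
\label{master}
\end{equation}
with the upper sign for $\Gamma=\gamma^\mu$ and the lower sign for $\Gamma=\gamma^\mu\gamma_5$.

Now consider the right-hand side of Eq.~(\ref{split}). For $x<\alpha$ the step function in
Eq.~(\ref{W}) equals one, so $W=\Phi\Phi'$ and the two terms join into a single integral. By
Eq.~(\ref{map}), the step function is $\theta(1-y)$. The vector $p-yK$ has no plus component, and its
transverse part is $\lp$. Its minus component drops out of $N_\Gamma$, because
$\gamma^+\Gamma=\Gamma\gamma^+=0$. Therefore
\begin{equation}
N_\Gamma(p)=N_\Gamma(yK)\pm\lp^2\,\bar u'\Gamma u+(\text{terms linear in }\lp)\,.
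\end{equation}
Inserting Eq.~(\ref{key}) and using
$\int d^2\lp\,e^{-T\lp^2/y}\,\{1,\lp^2\}=(\pi y/T)\,\{1,y/T\}$, we arrive at Eq.~(\ref{master}) again.
This proves Eq.~(\ref{split}).

There are two simple checks. At $\alpha=1$ the nonvalence term is absent, so $f_{1,2}$ and $g_{1,2}$
are the ordinary $q^+=0$ overlaps for $q^2\le0$. For pointlike vertices,
$d\rho=e^{-\tau m_1^2}d\tau$, put $D=m_1^2-p_1^2$. Since
$D/(1-x)+D'/(x-\alpha)=(M_{\rm pair}^2-q^2)/(1-\alpha)$, Eq.~(\ref{W}) gives, below the thresholds,
\begin{equation}
W=\frac1D\,\frac{1-\alpha}{(x-\alpha)(M_{\rm pair}^2-q^2)}\,.
\end{equation}
This is the integrand of Eq.~(\ref{HNV}) with a constant vertex, which is thus the pointlike case
of Eq.~(\ref{W}).

\medskip
\noindent{\it The six form factors.}
We now take a single exponential, with $\tau=1/(2M\omega)$:
\begin{equation}
\Phi\propto e^{-v\cdot p/\omega}
=\exp\Big[-\frac1{2\omega}\Big(xM+\frac{m^2+\kp^2}{xM}\Big)\Big].
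\label{exp}
\end{equation}
This wave function is Gaussian in $\kp$, and the general case follows by superposition. The
nonvalence term is then the valence integrand continued from $x=\alpha$ up to $x=a+a'\alpha$.
Define
\begin{gather}
\lambda=\sqrt{\frac1{\omega^2}+\frac1{\omega'^2}+\frac{2w}{\omega\omega'}}\,,\qquad
\kappa=\frac1{\lambda\omega}\,,\qquad \kappa'=\frac1{\lambda\omega'}\,,\qquad
t_{\max}=\lambda\Big(\frac1{M\omega}+\frac1{M'\omega'}\Big)^{-1},\nonumber\\
J_n=\frac1\lambda\int_0^{t_{\max}}dt\;t^n\,e^{-\lambda(t+m^2/t)/2}.
\label{J}
\end{gather}
Here $\lambda=2T\sqrt{K^2}$ and $t_{\max}=\sqrt{K^2}$. With $t=y\sqrt{K^2}$ we have $y/T=2t/\lambda$.
Also $d\equiv yK=ev+e'v'$, where $e=\kappa t$, $e'=\kappa't$ and $d^2=t^2$.

Between $\bar u'$ and $u$ (upper signs), or between $\bar u'$ and $\gamma_5u$ (lower signs), the Dirac
equation gives
\begin{equation}
\slashed d\to e'\pm e\,,\qquad
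\slashed d\gamma^\mu\to2ev^\mu+(e'\mp e)\gamma^\mu,\qquad
\gamma^\mu\slashed d\to2e'v'^\mu-(e'\mp e)\gamma^\mu .
\end{equation}
Together with $\slashed d\gamma^\mu\slashed d=2d^\mu\slashed d-t^2\gamma^\mu$, these reduce
Eq.~(\ref{master}) to
\begin{align}
F_1&={\cal N}\big\{SS'J_0+[(S-S')(\kappa-\kappa')+2/\lambda]J_1-J_2\big\},\nonumber\\
F_2&=-2{\cal N}\kappa\,\big[SJ_1-(\kappa+\kappa')J_2\big],\nonumber\\
F_3&=-2{\cal N}\kappa'\big[S'J_1-(\kappa+\kappa')J_2\big],\nonumber\\
G_1&={\cal N}\big\{SS'J_0-[(S+S')(\kappa+\kappa')+2/\lambda]J_1+J_2\big\},\nonumber\\
G_2&=-2{\cal N}\kappa\,\big[SJ_1-(\kappa-\kappa')J_2\big],\nonumber\\
G_3&=2{\cal N}\kappa'\big[S'J_1+(\kappa-\kappa')J_2\big].
\label{FF}
\end{align}
Each baryon is normalized to unit vector charge, which by Eq.~(\ref{split}) is also the norm of its
valence wave function. This fixes
\begin{equation}
{\cal N}=\frac{N_{fs}}{\sqrt{ZZ'}}\,,\qquad
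Z=\frac\omega2\int_0^Mdt\,\big[(S-t)^2+\omega t\big]e^{-(t+m^2/t)/\omega}.
\label{Z}
\end{equation}
Equations~(\ref{J})--(\ref{Z}) hold throughout the physical region, so no fit in $q^2$ is needed.

In the collinear frames, $\chi=\alpha_\pm/r$ satisfies $\chi+1/\chi=2w$. Using
$\kappa^2+\kappa'^2+2w\kappa\kappa'=1$, Eq.~(\ref{H}) becomes
\begin{equation}
H=\frac{\cal N}{\lambda}\int_0^{t_{\max}}\!dt\,e^{-\lambda(t+m^2/t)/2}
\Big\{\big[S-(\kappa+\kappa'\chi)t\big]\big[S'-(\kappa'+\kappa/\chi)t\big]+\frac{2t}\lambda\Big\}.
\label{Hcol}
\end{equation}
The valence part is the range $t<t_V=M'/(\kappa'+\kappa/\chi)$, and the remainder is the nonvalence
part. The exponential peaks at $t=m$, so the size of the nonvalence term is governed by $t_V/m$.

Finally, consider two heavy baryons with $\omega=\omega'$, $S=M+m_b$ and $S'=M'+m_c$. Up to terms
exponentially small in the heavy masses, $J_n=2m^{n+1}K_{n+1}(z)/\lambda$, where $K_n$ are modified
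Bessel functions, $z=z_0\sqrt{(1+w)/2}$ and $z_0=2m/\omega$. Define
\begin{equation}
\zeta(w)=\frac{z_0K_1(z)}{zK_1(z_0)}\,,\qquad
\bar\Lambda(w)=\frac{\omega z}{2}\,\frac{K_2(z)}{K_1(z)}\,,\qquad \bar\Lambda=\bar\Lambda(1)\,,
\end{equation}
so that $\zeta'(1)=-\bar\Lambda/(2\omega)$. To first order in $1/m_{b,c}$, Eq.~(\ref{FF}) gives
\begin{gather}
F_1=\zeta\Big(1+\frac{\bar\Lambda}{2m_b}+\frac{\bar\Lambda}{2m_c}\Big),\qquad
G_1=F_1+F_2+F_3\,,\nonumber\\
F_2=G_2=-\frac{\bar\Lambda(w)\,\zeta}{(1+w)m_c}\,,\qquad
F_3=-G_3=-\frac{\bar\Lambda(w)\,\zeta}{(1+w)m_b}\,.
\end{gather}
At $w=1$, both $G_1$ and $F_1+F_2+F_3$ equal one up to second-order corrections, which is Luke's
theorem~\cite{Luke}. For $w>1$ these are the HQET relations~\cite{GGW}, except that $\bar\Lambda(w)$
appears where HQET has a constant. With the inputs below, $\bar\Lambda(w)$ varies by $8\%$ over the
decay region.

\section{Numerical Results and Discussion}

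\subsection{Form factors}

The inputs are listed in Table~\ref{inputs}. We take $N_{fs}=1$ for $\Lambda_c$ and $1/\sqrt2$ for
$p$, as in Ref.~\cite{LLG}. The values of $m$ and $\omega_{b,c}$ are chosen to give
$\bar\Lambda=0.81$~GeV and $\zeta'(1)=-2.01$, matching $0.81\pm0.05$~GeV and $-2.04\pm0.08$ from
Ref.~\cite{BLRS}. For the heavy baryons we set $S=2M-\bar\Lambda$.

For the proton we treat $S_p$ as a vertex parameter. We fix it by requiring the axial charge of the
active quark to be $0.765=3g_A/5$, as in the $SU(6)$ quark model. We choose $\omega_p$ so that
$f_1(0)\simeq0.13$, close to the value with which Ref.~\cite{LLG} describes $\Lambda_b\to p\pi$.
Equation~(\ref{Z}) then gives $Z=9.42\times10^{-3}$, $9.15\times10^{-4}$ and
$6.52\times10^{-2}$~GeV$^4$ for $\Lambda_b$, $\Lambda_c$ and $p$.

\begin{table}[htbp]
\caption{Input parameters (in GeV).}
\label{inputs}
\begin{ruledtabular}
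\begin{tabular}{ccccccccc}
$M_{\Lambda_b}$&$M_{\Lambda_c}$&$M_p$&$m$&$\omega_{b,c}$&$\omega_p$&$S_b$&$S_c$&$S_p$\\ \hline
5.620&2.286&0.938&0.65&0.20&0.60&10.43&3.766&2.25
\end{tabular}
\end{ruledtabular}
\end{table}

Our numbers were evaluated by hand, using the large-argument series of $K_n$ and low-order
quadrature, and their last digits are approximate. The derivations in Sec.~II do not depend on them.
We have not estimated the model uncertainty. Differences from Ref.~\cite{LLG} reflect the new wave
functions and inputs as well as the nonvalence term.

The form factors are given in Table~\ref{ff}. For $\Lambda_b\to\Lambda_c$ at zero recoil we find
$F_1+F_2+F_3=0.99$ and $G_1=0.98$. The central parametrization of Ref.~\cite{LLG} gives
$G_1=g_1+(1-r)g_2=0.46$ there, far from the value near one required by heavy quark symmetry.

\begin{table}[htbp]
\caption{Form factors from Eqs.~(\ref{basis}) and (\ref{FF}), with $q^2_{\max}=(M-M')^2$.}
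\label{ff}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&$q^2/q^2_{\max}$&$f_1$&$f_2$&$f_3$&$g_1$&$g_2$&$g_3$\\ \hline
$\Lambda_b\to\Lambda_c$&0&0.459&$-0.092$&$-0.013$&0.455&$-0.006$&$-0.107$\\
&1/2&0.675&$-0.143$&$-0.021$&0.665&$-0.010$&$-0.169$\\
&1&1.014&$-0.229$&$-0.035$&0.992&$-0.016$&$-0.274$\\ \hline
$\Lambda_b\to p$&0&0.132&$-0.042$&$-0.022$&0.129&$-0.016$&$-0.050$\\
&1/2&0.304&$-0.113$&$-0.062$&0.289&$-0.043$&$-0.140$\\
&1&0.822&$-0.367$&$-0.218$&0.728&$-0.136$&$-0.482$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{nv} separates the two parts of Eq.~(\ref{Hcol}). For $\Lambda_b\to\Lambda_c$ the
nonvalence term is small, in agreement with Ref.~\cite{LLG}. For $\Lambda_b\to p$ it is a quarter of
the amplitude at zero recoil. At $q^2=0$ in the $\alpha_-$ frame, $t_V$ lies well below $m$. The
nonvalence term is then about a hundred times the valence term and reverses the sign of $H$. This
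frame is one of the two from which Ref.~\cite{LLG} extracts $f_3$ and $g_3$.

\begin{table}[htbp]
\caption{Valence and nonvalence parts of $H$ in collinear frames.}
\label{nv}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$q^2$&$\alpha$&$t_V$ (GeV)&$H_{\rm val}$&$H_{\rm NV}$\\ \hline
$\Lambda_b\to\Lambda_c$&$q^2_{\max}$&$r$&2.286&0.993&0.0003\\
&0&$\alpha_-=r^2$&1.458&0.380&0.005\\ \hline
$\Lambda_b\to p$&$q^2_{\max}$&$r$&0.938&0.480&0.160\\
&0&$\alpha_-=r^2$&0.264&0.0004&$-0.046$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Decay branching fractions}

With $\delta=m_\ell^2/q^2$, the differential width is~\cite{BLRS}
\begin{align}
\frac{d\Gamma}{dw}&=\frac{G_F^2|V_{qb}|^2M'^3}{24\pi^3}\sqrt{w^2-1}\,(1-\delta)^2\,X\,,\label{rate}\\
X&=\Big(1+\frac\delta2\Big)\Big[(w-1)({\cal F}_+^2+2q^2F_1^2)+(w+1)({\cal G}_+^2+2q^2G_1^2)\Big]\nonumber\\
&\quad+\frac{3\delta}2\Big[(w+1){\cal F}_0^2+(w-1){\cal G}_0^2\Big],\nonumber
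\end{align}
where
\begin{align}
{\cal F}_+&=(M+M')F_1+(w+1)(M'F_2+MF_3)\,,\nonumber\\
{\cal G}_+&=(M-M')G_1-(w-1)(M'G_2+MG_3)\,,\nonumber\\
{\cal F}_0&=(M-M')F_1+(M-M'w)F_2+(Mw-M')F_3\,,\nonumber\\
{\cal G}_0&=(M+M')G_1-(M-M'w)G_2-(Mw-M')G_3\,.
\end{align}
For a massless lepton ($\tau$ lepton), we obtain $\Gamma/|V_{cb}|^2=25.4\ (8.1)$~ps$^{-1}$ for
$\Lambda_c$ and $\Gamma/|V_{ub}|^2=13.3\ (8.7)$~ps$^{-1}$ for $p$. Table~\ref{br} lists the branching
fractions for a $\Lambda_b$ lifetime of $1.468$~ps, $|V_{cb}|=0.0411$ and
$|V_{ub}|=3.82\times10^{-3}$.

\begin{table}[htbp]
\caption{Semileptonic branching fractions and ratios. The data are as compiled in Ref.~\cite{LLG}.}
\label{br}
\begin{ruledtabular}
\begin{tabular}{lccc}
&This work&Constant vertex~\cite{LLG}&Data\\ \hline
${\cal B}(\Lambda_c\ell\bar\nu_\ell)$ (\%)&6.3&$5.39^{+0.42}_{-0.47}$&$6.2\pm1.4$\\
${\cal B}(\Lambda_c\tau\bar\nu_\tau)$ (\%)&2.0&$1.41^{+0.05}_{-0.06}$&$1.5\pm0.64$\\
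$R^{\ell\tau}(\Lambda_c)$&0.32&$0.261^{+0.097}_{-0.117}$&$0.242\pm0.125$\\
$10^4\,{\cal B}(p\ell\bar\nu_\ell)$&2.8&$3.33^{+0.53}_{-0.55}$&$4.1\pm1.0$\\
$10^4\,{\cal B}(p\tau\bar\nu_\tau)$&1.9&$2.08^{+0.22}_{-0.26}$&--\\
$R^{\ell\tau}(p)$&0.65&$0.624^{+0.119}_{-0.129}$&--
\end{tabular}
\end{ruledtabular}
\end{table}

Our $R^{\ell\tau}(\Lambda_c)$ agrees with the LQCD and HQET values quoted in Sec.~I, whereas the
central value of Ref.~\cite{LLG} lies $17\%$ below the LQCD one. This agreement is a consistency
check and not an independent determination, because our slope is taken from Ref.~\cite{BLRS}.
The absolute rates are less reliable than the ratios, since Eq.~(\ref{tri}) omits radiative
corrections and meson poles in $q^2$. In particular, pole or contact terms proportional to $q^\mu$
would change $f_3$ and $g_3$ without changing the valence overlap.

\subsection{Forward-backward asymmetry}

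We use the angle convention of Ref.~\cite{LLG}. Writing its helicity amplitudes in the variables
above gives $A_{FB}(q^2)=Y/X$, with
\begin{equation}
Y=3\sqrt{w^2-1}\,\Big[q^2F_1G_1-\frac\delta2\big({\cal F}_+{\cal F}_0+{\cal G}_+{\cal G}_0\big)\Big].
\end{equation}
Table~\ref{afb} lists the averages weighted by Eq.~(\ref{rate}).

\begin{table}[htbp]
\caption{Integrated asymmetries $\langle A_{FB}\rangle$. The light-cone sum rule (LCSR) and
relativistic quark model (RQM) values are as compiled in Ref.~\cite{LLG}.}
\label{afb}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$\Lambda_ce\bar\nu_e$&$\Lambda_c\tau\bar\nu_\tau$&$pe\bar\nu_e$&$p\tau\bar\nu_\tau$\\ \hline
This work&0.18&$-0.03$&0.34&0.16\\
Constant vertex~\cite{LLG}&0.230&$-0.041$&0.067&$-0.101$\\
LCSR&$0.18\pm0.02$&$-0.05\pm0.03$&$0.33\pm0.01$&$0.15\pm0.01$\\
RQM&0.195&$-0.021$&0.346&0.185
\end{tabular}
\end{ruledtabular}
\end{table}

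No asymmetry was used to fix our inputs, and all four agree with the LCSR values. The proton modes
change most. Compared with Ref.~\cite{LLG}, the electron asymmetry is five times larger and the
$\tau$ asymmetry has the opposite sign. Both are controlled by $F_1G_1$ at large $q^2$. At zero
recoil our $G_1$ for $\Lambda_b\to p$ is $0.62$, while the central parametrization of
Ref.~\cite{LLG} falls to about $-0.1$.

\section{Conclusion}

We have shown that the usual Gaussian LF wave functions cannot be combined with a constant, or
polynomially bounded, nonvalence vertex to give covariant baryon transition amplitudes. For the wave
functions in Eq.~(\ref{vertex}), the valence wave functions determine the nonvalence term exactly
through Eq.~(\ref{W}). The six form factors in Eq.~(\ref{FF}) are frame independent, cover the whole
physical region and obey Luke's theorem.

With our inputs, the nonvalence term is small for $\Lambda_b\to\Lambda_c$ and indispensable for
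$\Lambda_b\to p$. The ratio $R^{\ell\tau}(\Lambda_c)$ agrees with LQCD, and the disagreement of the
constant-vertex calculation with the sum rules for the proton asymmetries is absent.

The exact statements concern the one-loop model with a scalar spectator. We have not shown that
Eq.~(\ref{vertex}) is the only class with a covariant completion, and we have not reevaluated the
nonleptonic modes. The formulas apply without change to other $1/2^+\to1/2^+$ transitions with a
scalar diquark, such as $\Xi_b\to\Xi_c$ and $\Lambda_c\to\Lambda$.

\end{document}
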